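\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\s}{\mathbf{s}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

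\begin{document}

\title[The Hasse norm principle over semi-global fields]
{An exact criterion for the Hasse norm principle over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely valued field whose residue field is finite or algebraically closed, of characteristic $p\ge 0$. We determine all finite groups $G$ such that every Galois extension of $F$ with group $G$ satisfies the local-global principle for norms with respect to discrete valuations. Mishra proved the principle when $p$ does not divide $|G|$, the roots of unity of order $|G|$ lie in $F$, and the reduction graph is a tree. We replace each of these hypotheses by a weaker one, and prove that the three new conditions are also necessary. The roots of unity that are needed are governed by the exponents of certain central extensions. For example, for $r\geq 2$ the principle holds for all $(\Z/\ell)^r$-extensions of $\Q_2(x)$ exactly when $\ell$ is a Wieferich prime.
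\end{abstract}

\maketitle

\section{Introduction}

Let $L/F$ be a finite Galois extension with group $G$, and let $T_{L/F}$ be its norm one torus. The \emph{local-global principle} for $T_{L/F}$ is the statement that an element of $F^\times$ is a norm from $L$ as soon as it is a norm from $L\otimes_FF_v$ for every discrete valuation $v$ of $F$, where $F_v$ is the completion. Its analogue over global fields holds for cyclic extensions by Hasse's theorem, and can fail for biquadratic ones.

Throughout, $K$ is a complete discretely valued field with valuation ring $R$ and residue field $\kappa$ of characteristic $p\geq0$. The field $F$ is \emph{semi-global}: it is the function field of a smooth, projective, geometrically integral $K$-curve. By a \emph{model} we mean a regular projective model $\XX$ of $F$ over $R$ whose reduced special fibre $X$ has regular components and normal crossings.

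The patching method of Harbater, Hartmann and Krashen (\cite{HHK1}, \cite{HHK3}) gives local-global principles over $F$ for connected rational groups. Colliot-Th\'el\`ene, Parimala and Suresh used it to obtain a principle for the Brauer group \cite{CPS1}, which settles the case of cyclic $G$. They later found biquadratic counterexamples, over fields for which the graph associated to $\XX$ has a loop \cite{CPS2}. For general $G$ and $\kappa$ finite or algebraically closed, Mishra \cite[Theorem 1.1]{M1} proved the principle under three hypotheses: $p\nmid |G|$, the field $\kappa$ contains $\mu_{|G|}$, and the graph is a tree. Later work treats tori which extend to a model \cite{CHHKPS}, some multinorm tori \cite{M2}, and retract rational groups \cite{GP}. The torus $T_{L/F}$ usually does not extend to a model, and it is retract rational only when all Sylow subgroups of $G$ are cyclic. To our knowledge, Mishra's theorem has remained the best result for general $G$.

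We give a necessary and sufficient condition. For a finite group $H$, let $\nu(H)$ be the least $m>0$ such that, in every central extension $1\to C\to \widetilde H\to H\to 1$, the map $g\mapsto g^m$ is a homomorphism from $\widetilde H$ to $C$. This is the exponent of Sambonet's unitary cover of $H$ (\cite{Sa1}, \cite{Sa2}). For an $\ell$-group $S$ put
\[
n(S)=\max\{\,|Z|\cdot\nu(H/Z)\ :\ H\subseteq S \text{ a subgroup},\ Z \text{ a cyclic central subgroup of }H\,\}.
\]
This number divides $|S|$ and is often much smaller. For instance, $n((\Z/\ell)^r)=\ell^2$ for all $r\geq2$ if $\ell$ is odd, and $n((\Z/2)^r)=8$ for all $r\ge3$ (Remark \ref{abelian}). We write $G_\ell$ for a Sylow $\ell$-subgroup of $G$.

\begin{theorem}\label{main}
Suppose that $\kappa$ is finite or algebraically closed. Let $\XX$ be a model of $F$ and $G$ a finite group. The local-global principle holds for $T_{L/F}$ for every Galois extension $L/F$ with group $G$ if and only if the following conditions hold.
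\begin{itemize}
\item[(A)] If $p>0$, then $G_p$ is cyclic.
\item[(B)] For each prime $\ell\ne p$ with $(\Z/\ell)^2\subseteq G$ and each closed point $P\in X$, the field $\kappa(P)(\mu_\ell)$ contains $\mu_{n(G_\ell)}$.
\item[(C)] For each prime $\ell\neq p$ with $(\Z/\ell)^2\subseteq G$, every element of $F$ which is an $\ell$-th power in all $F_v$ is an $\ell$-th power in $F$.
\end{itemize}
\end{theorem}

Condition (C) can be read off from $X$ (Lemma \ref{graph}). If $\mu_\ell\subset K$, it says that the graph is a tree. Hence it holds whenever the graph over $\kappa(\mu_\ell)$ is a tree. Mishra's hypotheses thus imply (A), (B) and (C). For rational function fields the criterion becomes a congruence.

\begin{cor}\label{rational}
Let $\kappa=\F_q$ and $F=K(x)$.
\begin{itemize}
\item[(a)] The principle holds for all $G$-extensions of $F$ if and only if $G_p$ is cyclic and $q^{\ell-1}\equiv1 \bmod n(G_\ell)$ whenever $(\Z/\ell)^2\subseteq G$.
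\item[(b)] It holds for all Galois extensions of degree $d$ if and only if $q^{\ell-1}\equiv 1\bmod \ell^a$ for every prime power $\ell^a$ dividing $d$ with $a\geq2$.
\end{itemize}
\end{cor}

So the principle holds for all biquadratic extensions of $\Q_p(x)$ exactly when $p\equiv1\bmod4$, and for all multiquadratic extensions exactly when $p\equiv1\bmod 8$. For $r\geq 2$, it holds for all $(\Z/\ell)^r$-extensions of $\Q_2(x)$ exactly when $2^{\ell-1}\equiv1\bmod\ell^2$.

We also strengthen Mishra's theorem for arbitrary residue fields \cite[Theorem 1.2]{M1}.

\begin{theorem}\label{general}
Let $\kappa$ be any field and $L/F$ a Galois extension with group $G$. Suppose that for each prime $\ell$ with $G_\ell$ noncyclic, of order $m$ say:
\begin{itemize}
\item $\ell\neq p$ and $\kappa(\mu_\ell)$ contains $\mu_m$;
\item for every finite extension $k/\kappa(\mu_\ell)$ and every Galois extension $k'/k$ of degree $d\mid m$, the group $T_{k'/k}(k)/{\rm R}$ is generated by $\mu_d$;
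\item every element of $F$ which is an $\ell$-th power in all $F_v$ is an $\ell$-th power.
\end{itemize}
Then the local-global principle holds for $T_{L/F}$.
\end{theorem}

We do not claim a converse to Theorem \ref{general}. However, the cyclicity of $G_p$ cannot be dropped for any $F$ with $\kappa$ perfect (Theorem \ref{wild}).

Here is the idea of the proof. Mishra shows that a root of unity $\rho\in T_{L/F}(F)$ of order $|G|$ generates the ${\rm R}$-equivalence classes over every branch field. Under (B) there may be no such $\rho$. We construct instead compatible classes over the patches which behave as $\rho$ would. At a component of $X$ this is a problem over a global function field, and Artin reciprocity solves it because $g\mapsto g^{\nu}$ is a character (Proposition \ref{key}). For the converse, Hurwitz spaces provide extensions for which no smaller exponent works. The necessity of (A) comes from a different obstruction, a winding number on wildly ramified covers of annuli.

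\section{Preliminaries}

We write $A\{\ell\}$ for the $\ell$-primary torsion of an abelian group $A$, and $I_G$ for the augmentation ideal of $\Z[G]$. A \emph{$G$-algebra} over a field $E$ is a $G$-Galois algebra, or equivalently a homomorphism $\Gal(E)\to G$ up to conjugacy. It is \emph{split} if this homomorphism is trivial.

\subsection{Patching and the associated graph}
For $x\in X$, let $F_x$ be the fraction field of the complete local ring $\widehat R_x$ of $\XX$. We write $\eta$ for the generic point of a component $X_\eta$ of $X$. A \emph{node} is a point on two components. A \emph{branch} is a pair $b=(P,\eta)$ with $P\in X_\eta$ closed. The completion $F_b$ of $F_P$ along $X_\eta$ contains $F_\eta$, and its residue field is the completion $\kappa(\eta)_P$. So $F_b$ has a henselian valuation ring $O_b$ of rank two, which dominates $\widehat R_P$ and has residue field $\kappa(P)$.

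Let $\PP$ be a finite set of closed points containing the nodes and meeting every component. For a component $U$ of $X\setminus\PP$, let $\widehat R_U$ be the completion, along the special fibre, of the ring of functions regular at all points of $U$, and let $F_U$ be its fraction field. The $P\in\PP$ and the sets $U$ are the \emph{patches}. They are the vertices of the associated graph, whose edges are the branches at points of $\PP$. For a commutative linear algebraic group $T$ over $F$, let $\Sh(F,T)$, $\Sh_X(F,T)$ and $\Sh_\PP(F,T)$ be the groups of classes in $H^1(F,T)$ which vanish, respectively, over all $F_v$, over all $F_x$, and over $F_\xi$ for all patches $\xi$. We use the following facts.

\begin{itemize}
\item[(P1)] $\Sh_\PP(F,T)$ is the cokernel of the product map $\prod_\xi T(F_\xi)\to\prod_bT(F_b)$. These groups increase with $\PP$, and their union is $\Sh_X(F,T)\subseteq\Sh(F,T)$ \cite[Corollaries 3.6 and 5.9, Proposition 8.2]{HHK3}.
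\item[(P2)] A family of $G$-algebras over the $F_\xi$ which are isomorphic over the $F_b$ is induced by a $G$-algebra over $F$ \cite[Theorem 2.3 and \S3]{HHK3}.
\item[(P3)] The union of the $F_U$, as $U\subset X_\eta$ shrinks, is a henselian discretely valued field with completion $F_\eta$ \cite[Lemma 3.2.1]{HHK2}.
\item[(P4)] For every finite extension $E/F$, the map $\Br E\to\prod_v\Br E_v$ is injective \cite[Theorem 4.3(ii)]{CPS1}.
\end{itemize}

Condition (C) says that $\Sh(F,\mu_\ell)=0$.

\begin{lemma}\label{graph}
If $p\nmid m$, then $\Sh(F,\mu_m)=\Sh_\PP(F,\mu_m)$ for every $\PP$. This group is the cokernel of
\[
\prod_\eta\mu_m(\kappa(\eta))\times\prod_{P\ \rm node}\mu_m(\kappa(P))\longrightarrow\prod_{(P,\eta),\ P\ \rm node}\mu_m(\kappa(P)).
\]
Suppose that $m$ is a power of $\ell$ and that each factor has order $1$ or $m$. Then $\Sh(F,\mu_\ell)=0$ implies $\Sh(F,\mu_m)=0$.
\end{lemma}

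\begin{proof}
Let $f$ be an $m$-th power in all $F_v$. Near a closed point $P\in X_\eta$ it is an $m$-th power times a unit. This unit is an $m$-th power in $\kappa(\eta)$, hence in $\kappa(P)$, hence in $F_P$. Thus $\Sh=\Sh_X$. By Hensel's lemma the cokernel in (P1) is the displayed one, since points which are not nodes contribute nothing. In the last case, raising to the power $m/\ell$ identifies $\Sh(F,\mu_m)/\ell$ with $\Sh(F,\mu_\ell)$.
\end{proof}

\subsection{R-equivalence}
For a $G$-algebra $L$ and a field $E$ containing its base field, put
\[
h(E)=\widehat H^{-1}(G,(L\otimes E)^\times).
\]
This is the group of ${\rm R}$-equivalence classes of $E$-points of the norm one torus \cite[Proposition 15]{CTS}. By Shapiro's lemma it does not change when we induce $L$ to a larger group, or replace $L\otimes E$ by one of its field factors. By \cite[Theorem 3.1]{CHHKPS},
\begin{equation}\label{coker}
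\Sh_\PP(F,T_{L/F})=\operatorname{coker}\Big(\prod_\xi h(F_\xi)\to\prod_bh(F_b)\Big).
\end{equation}
By (P3), every $G$-algebra over $F_\eta$ comes from some $F_U$. So does every class in $h(F_\eta)$: the points of a torus over a henselian field are dense in its points over the completion, and the ${\rm R}$-trivial points form an open subgroup.

\subsection{Finite groups}
Part (c) of the next lemma is the construction of covers from free products of cyclic groups, as in \cite{Sa2}.

\begin{lemma}\label{nu}
Let $H$ be a finite group.
\begin{itemize}
\item[(a)] The integers $m$ with the property defining $\nu(H)$ are the multiples of $\nu(H)$. We have $\exp H\mid\nu(H)\mid|H|$, and $\nu(H')\mid\nu(H)$ for every quotient $H'$ of $H$.
\item[(b)] If $Z\subseteq H$ is cyclic and central, then $\nu(H)$ divides $|Z|\,\nu(H/Z)$.
\item[(c)] There is a finite central extension $\Pi\to H$ of exponent $\nu(H)$, generated by elements of order dividing $\exp H$, such that $H_2(\Pi,\Z)\to H_2(H,\Z)$ is zero.
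\end{itemize}
\end{lemma}

\begin{proof}
(a) These integers form a subgroup of $\Z$. It contains $|H|$, because $g\mapsto g^{|H|}$ is the transfer to $C$. For the last claim, pull back central extensions of $H'$ to $H$.

(b) The preimage $\widetilde Z\subseteq\widetilde H$ of $Z$ is abelian, and $C_1=[\widetilde Z,\widetilde H]$ is killed by $|Z|$. The group $\widetilde H/C_1$ is a central extension of $H/Z$. Raising to the powers $\nu(H/Z)$ and $|Z|$ therefore gives homomorphisms $\widetilde H\to\widetilde Z/C_1\to C$.

(c) Write $H=\mathcal F/\mathcal R$, where $\mathcal F$ is the free product of the cyclic subgroups of $H$, and put $\Pi=\mathcal F/[\mathcal R,\mathcal F]$. Its centre has finite index and its abelianization is finite, so $\Pi$ is finite. Since $H_2(\mathcal F,\Z)=0$, the five term sequence shows that $H_2(H,\Z)\to\ker(\Pi\to H)$ is injective. Hence $H_2(\Pi,\Z)\to H_2(H,\Z)$ is zero. The homomorphism $g\mapsto g^{\nu(H)}$ kills the generators of $\Pi$, so $\exp\Pi\mid\nu(H)$. Conversely, given $\widetilde H$, enlarge $C$ to a divisible group. Every element of $H$ then has a lift of the same order, so there is a map $j:\Pi\to\widetilde H$ over $H$. We have $\widetilde H=C\,j(\Pi)$ and $(c\,j(g))^{\exp\Pi}=c^{\exp\Pi}$. Thus $\nu(H)\mid\exp\Pi$.
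\end{proof}

It follows that $n(S)$ divides $|S|$, and that the order of any abelian subgroup of $S$ on at most two generators divides $n(S)$.

\begin{remark}\label{abelian}
Let $B$ be an abelian $\ell$-group with invariant factors $m_1\geq m_2\geq\cdots$. In a central extension of $B$ we have $(ab)^m=a^mb^m[b,a]^{m(m-1)/2}$, and the largest order that $[b,a]$ can have is $m_2$. So $\nu(B)=m_1$, unless $\ell=2$ and $m_1=m_2>1$, when $\nu(B)=2m_1$. Now let $S$ be abelian and noncyclic, with invariant factors $n_1\geq n_2\geq n_3\geq\cdots$. A subgroup on $i$ generators has order at most $n_1\cdots n_i$. Hence $n(S)=n_1n_2$, unless $\ell=2$ and $n_2=n_3$, when $n(S)=2n_1n_2$.
\end{remark}

\begin{lemma}\label{dichotomy}
Let $S$ be an $\ell$-group containing $(\Z/\ell)^2$, and let $n=n(S)$. One of the following holds.
\begin{itemize}
\item[(i)] $S$ contains $\Z/e\times\Z/f$ with $e,f>1$ and $ef=n$.
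\item[(ii)] $n=|Z|\,\nu(H/Z)$ for a pair $(H,Z)$ as in the definition, such that $Z\ne1$, $\exp H<n$, $\exp(H/Z)<\nu(H/Z)$, and $H\setminus Z$ contains an element of order $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the standard classification results of \cite[\S5.4]{Go}. A dihedral group of order $2^a\geq4$ has $\nu=2^a$, since it has a central extension of exponent $2^a$ generated by involutions. Suppose that (i) fails.

We first show that $\exp S<n$. Otherwise a cyclic subgroup of order $n$ has index $\ell$ in some $S_1\subseteq S$. The group $S_1$ has two generators and order $>n$, so it is not abelian. If it is modular, it contains $\Z/(n/\ell)\times\Z/\ell$, which is excluded. If it is dihedral, semidihedral or quaternion, its quotient by the centre is dihedral of order $n$, giving $n(S)\geq2n$. This is absurd.

By Lemma \ref{nu}(b), the maximum $n$ is attained by a pair with $Z\neq1$. Suppose that all elements of order $\ell$ of $H$ lie in $Z$. As $\exp S<n$, the group $H$ is not cyclic. So it is generalized quaternion, $|Z|=2$ and $|H|=n$. Choose $S_1\subseteq S$ containing $H$ with index $2$. It has no cyclic subgroup of index $2$, so it has a normal subgroup $V\simeq(\Z/2)^2$. Then $V\cap H=Z$ and $S_1/Z=H/Z\times V/Z$. By Lemma \ref{nu}(a) we may replace $H$ by $S_1$.

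Finally, if $g\in H$ had order $\nu(H/Z)$ modulo $Z$, then $\langle Z,g\rangle$ would be a noncyclic abelian group of order $n$, and (i) would hold.
\end{proof}

\begin{lemma}\label{transfer}
Let $H$ be a noncyclic $\ell$-group and $\sigma\in H$ central of order $\ell$. Let $\s\in\Z[H]$ be the sum of a transversal of $\langle\sigma\rangle$. For each $g\in H$ we have $\s(g-1)=(\sigma-1)\beta_g$, where $\beta_g\in\Z[H]$ has augmentation divisible by $\ell$.
\end{lemma}

\begin{proof}
For $s$ in the transversal write $sg=\sigma^{a(s)}s'$, with $s'$ in the transversal. Then $\s(g-1)=\sum(\sigma^{a(s)}-1)s'$, so we can take $\beta_g$ of augmentation $\sum a(s)$. The element $\sigma^{\sum a(s)}$ is the transfer of $g$, which is $g^{|H|/\ell}=1$.
\end{proof}

\section{Norm one elements -- henselian rings and global fields}

In this section $\ell$ is a prime, and $\mu(\cdot)$ denotes the group of roots of unity of $\ell$-power order. On such a group we allow exponents in $\Z_{(\ell)}$.

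\subsection{Henselian rings}
Let $A$ be an integrally closed henselian local domain with fraction field $E$. Suppose that its residue field $k$ is finite or algebraically closed, of characteristic $\neq\ell$. We identify $\mu(E)$ with $\mu(k)$. Let $L$ be a $G$-algebra over $E$ and $B$ the integral closure of $A$ in $L$. The group $G$ acts transitively on the set $\Phi$ of $A$-algebra maps $B\to\bar k$. The stabilizers are the inertia groups; let $e=|G|/|\Phi|$ be their order. Define
\[
\theta:B^\times\to k^\times,\qquad\theta(x)=\prod_{\phi\in\Phi}\phi(x).
\]
The residue of $N_{L/E}(x)$ is $\theta(x)^e$. When $L$ is a field, $\theta$ is reduction followed by the norm of the residue extension. Both $e$ and $\theta$ are compatible with Shapiro's lemma. By Hilbert 90 and the surjectivity of norms of finite fields, $\theta$ induces an isomorphism
\[
\mu(L)/I_G\,\mu(L)\simeq\mu(k).
\]
Let $n$ be a power of $\ell$ with $n/e\in\Z_{(\ell)}$. We obtain a homomorphism
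\[
c_A:\mu_n(E)\to h(E),\qquad z\mapsto\text{the class of any $x\in\mu(L)$ with }\theta(x)=z^{n/e}.
\]

\begin{lemma}\label{hensel}
\begin{itemize}
\item[(a)] The maps $c_A$ commute with local inclusions $A\subseteq A'$.
\end{itemize}
Suppose now that $A$ is a valuation ring.
\begin{itemize}
\item[(b)] The group $h(E)\{\ell\}$ is cyclic. It is the image of $c_A$ if $\mu_n(k)$ has order $1$ or $n$ and $n>1$.
\item[(c)] If $\ell=2$ and $G_2$ is generalized quaternion, then $h(E)\{2\}=0$.
\item[(d)] Suppose that the field factors of $L$ have as Galois group a noncyclic $\ell$-group, that $e>1$, and that $\mu_e\subset k$. Then $x\mapsto\theta(x)^{e/\ell}$, on units of norm one, induces a surjection $\epsilon:h(E)\to\mu_\ell$. It satisfies $\epsilon(c_A(z))=z^{n/\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The restriction map $\Phi'\to\Phi$ is equivariant, so its fibres have $e/e'$ elements. Hence $\theta'=\theta^{e/e'}$ on $B^\times$.

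For the rest we may assume that $L$ is a field. Elements of norm one are then units.

(b) The group $B^\times/\mu(L)$ is uniquely $\ell$-divisible. So $h(E)\{\ell\}$ is a quotient of $\widehat H^{-1}(G,\mu(L))$, which $\theta$ identifies with $\{y\in\mu(k):y^e=1\}$.

(c) By corestriction we may assume that $G$ is a $2$-group, and by Hilbert 90 that it is generalized quaternion. The inertia group $I$ is abelian with cyclic quotient, so it is cyclic of index $2$. An element $\tau\notin I$ inverts $I$. Therefore $k$ is finite, $|k|\equiv3\bmod4$ and $\mu(k)=\{\pm1\}$. Let $a$ be a Kummer generator of $L/L^I$. The unit $\tau a/a$ has trivial class, and $\theta(\tau a/a)=\tau^2a/a=-1$. The $G$-module $B^\times$ is the product of $\mu(L)$ and a uniquely $2$-divisible group. So the component of $\tau a/a$ in $\mu(L)$ also has trivial class, and it generates $\widehat H^{-1}(G,\mu(L))$.

(d) Choose a central $\sigma$ of order $\ell$ in the inertia group, and apply Lemma \ref{transfer}. For a unit $x$, the residue of $\s x$ is $\theta(x)^{e/\ell}$. For $a\in L^\times$ we have $\s(ga/a)=\beta_g(\sigma a/a)$. The residue of $\sigma a/a$ lies in $\mu_\ell\subset k$, so that of $\beta_g(\sigma a/a)$ is $1$. Thus $\epsilon$ is well defined. The other claims follow from $\theta(\mu(L))=\mu(k)$.
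\end{proof}

\subsection{Global function fields}
Let $k'/k$ be a Galois extension of global fields of positive characteristic $\neq\ell$, with group $D$. For a place $P$ of $k$, let $\theta_P$ and $e_P$ be attached as above to $k'\otimes k_P$.

\begin{prop}\label{key}
Let $m\in\nu(D_\ell)\Z_{(\ell)}$ and $z\in\mu(k)$. There exist $x\in k'^\times$ and, for every place $P$, an element $x_P\in\mu(k'\otimes k_P)$ such that
\[
\theta_P(x_P)=z^{m/e_P}\qquad\text{and}\qquad x/x_P\in I_D(k'\otimes k_P)^\times .
\]
In particular $N_{k'/k}(x)=z^m$.
\end{prop}

\begin{proof}
First let $D$ be an $\ell$-group. We may take $m\in\Z$. Each $e_P$ divides $\exp D$, hence $m$. For each $P$ choose a place $w$ above it and $y_w\in\mu(k'_w)$ whose residue has norm $z$. Let $x_P$ have component $y_w^{m/e_P}$ at $w$ and $1$ elsewhere. We must show that the class of the id\`ele $(x_P)$ lies in $I_D\mathcal C$, where $\mathcal C$ is the id\`ele class group of $k'$.

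The subgroup $\mathcal C^0$ of degree zero is profinite, and $I_D\mathcal C^0$ has finite index in $I_D\mathcal C$. So $I_D\mathcal C$ is compact, and is an intersection of open subgroups of finite index. By class field theory, it suffices to show that $(x_P)$ has trivial Artin symbol in $C=\Gal(k''/k')$ whenever $k''/k$ is a Galois $\ell$-extension containing $k'$ with $C$ central. In this situation $\chi(g)=g^m$ is a homomorphism $\Gal(k''/k)\to C$.

The tame inertia group of a local field is the inverse limit, under norms, of the multiplicative groups of the finite extensions of its residue field. An element of this limit is the Artin symbol of the inverse of its bottom component \cite[\S\S1.3--1.5]{Se}. In these terms the inclusion of the tame inertia group of $k'_w$ in that of $k_P$ is the $e_P$-th power map. Choose a tame inertia element $\tau_P$ of $k_P$ whose component in the residue field of $w$ is $y_w^{-1}$. Then $\tau_P$ represents $\rec_P(z)$, and $\tau_P^{e_P}$ represents $\rec_w(y_w)$. The Artin symbol of $(x_P)$ is therefore
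\[
\prod_P\tau_P^{m}=\prod_P\chi(\rec_P(z)),
\]
which is $1$ by Artin reciprocity over $k$.

In general, apply this to $k'/k'^{D_\ell}$ and $m/[D:D_\ell]$, and collect the local elements above $P$ into $x_P$. A $D_\ell$-orbit $\Phi_i\subseteq\Phi$ contributes the factor $z^{m|\Phi_i|/|D|}$ to $\theta_P(x_P)$. The product of these factors is $z^{m/e_P}$.
\end{proof}

\section{Two dimensional complete fields}

Let $A$ be a complete regular local ring of dimension two, with maximal ideal $(\pi_1,\pi_2)$ and fraction field $E$. Let $E_1$ be the completion of $E$ at $\pi_1$, and put $\pi=\pi_1\pi_2$. Let $H$ be an $\ell$-group, with $\ell$ invertible in $A$. Call an $H$-algebra over $E$ \emph{monomial} if it is unramified on $A[1/\pi]$. The assertion on norms below is \cite[Theorem 4.9]{M1}.

\begin{lemma}\label{two}
Every $H$-algebra over $E_1$ comes from a monomial one. If $L$ is monomial, then:
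\begin{itemize}
\item its inertia groups at the closed point are abelian on at most two generators;
\item an element of $A[1/\pi]^\times$ which is a norm from $L\otimes E_1$ is a norm from $L$;
\item the map $h(E)\to h(E_1)$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the regular local rings $C=A'[\pi_1^{1/m},\pi_2^{1/m}]$, where $m$ is a power of $\ell$ and $A'/A$ is local, finite \'etale and Galois with $\mu_m\subset A'$. Let $E'$ be the fraction field of $C$. Then $E_1'=E'\otimes_EE_1$ is a field. By Abhyankar's lemma, the monomial algebras are those split by some $E'$. Every $H$-algebra over $E_1$ is tame for the rank two valuation, so it is split by some $E_1'$. This proves the first assertion and the claim on inertia.

For the rest we may assume that $L=E'^\Delta$ is a field, with $\Delta\subseteq\Gal(E'/E)$. Put $B=C[1/\pi]^\Delta$, and tensor all abelian groups with $\Z_{(\ell)}$. The group $E_1'^\times$ is generated by $C[1/\pi]^\times$ and the principal units of the rank two valuation. Hence $V=E_1'^\times/C[1/\pi]^\times$ is a $\Q$-vector space. Taking $\Delta$-cohomology and using Hilbert 90, we get
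\[
(L\otimes E_1)^\times/B^\times=V^\Delta,\qquad \operatorname{Pic}B=H^1(\Delta,C[1/\pi]^\times)=0.
\]
By the first equality, $\widehat H^i(H,B^\times)\to\widehat H^i(H,(L\otimes E_1)^\times)$ is bijective. For $i=0$ this gives the claim on norms. By the second, $L^\times/B^\times$ is the permutation module of divisors of $B$, so $\widehat H^{-1}(H,B^\times)\to h(E)$ is onto. The case $i=-1$ now gives the last claim.
\end{proof}

\section{Comparison of $\Sh$ and $\Sh_X$}

When $p\nmid|G|$, the comparison below is \cite[Theorem 5.1]{M1}; see \cite{HHKP} for a comparison using valuations which need not be discrete. We need a version which allows wild ramification.

\begin{prop}\label{compare}
Let $L/F$ be Galois with group $G$, and let $\ell\neq p$. Any finite subset of $\Sh(F,T_{L/F})\{\ell\}$ lies in $\Sh_\PP(F,T_{L/F})$ for some $\PP$ on some model $\XX'$ dominating $\XX$. We can arrange that the Sylow $\ell$-subgroups of the inertia groups at all closed points of $\XX'$ are abelian on at most two generators.
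\end{prop}

\begin{proof}
Put $E=L^{G_\ell}$, and represent the given classes by elements $\lambda\in F^\times$. These are everywhere local norms for $L/E$. Choose a regular projective model $\YY$ of $E$ on which the special fibre, the branch locus of $L/E$ and the divisors of the $\lambda$ together form a strict normal crossings divisor. By Lemma \ref{two}, each $\lambda$ is a norm from $L\otimes_EE_Q$ for every closed point $Q\in\YY$.

Let $\mathscr Z$ be the normalized join of the $G$-conjugates of the normalization of $\YY$ in $L$. Let $\XX'$ be a model dominating $\XX$ and $\mathscr Z/G$. The normalization $\YY'$ of $\XX'$ in $E$ dominates $\YY$. For a closed point $P\in\XX'$, the algebra $E\otimes_FF_P$ is the product of the fields $E_{Q'}$ for the points $Q'\in\YY'$ above $P$. Each $E_{Q'}$ contains $E_Q$, where $Q$ is the image of $Q'$ in $\YY$. So $\lambda$ is a norm from $L\otimes F_P$ to $E\otimes F_P$, and $\lambda^{[E:F]}$ is a norm from $L\otimes F_P$ to $F_P$. The class of $\lambda$ is $\ell$-primary, so it vanishes over $F_P$. It vanishes over each $F_\eta$ by hypothesis, and we conclude by (P1).

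After conjugation, a Sylow $\ell$-subgroup of an inertia group at $P$ lies in $G_\ell$. It then lies in an inertia group of $L/E$ at a closed point of $\YY$, and Lemma \ref{two} applies.
\end{proof}

\section{The local-global principle}

Let $L/F$ be a Galois extension with group $G$, and put $T=T_{L/F}$.

\begin{lemma}\label{cyclic}
If $G_\ell$ is cyclic, then $\Sh(F,T)\{\ell\}=0$. The case $\ell=p$ is allowed.
\end{lemma}

\begin{proof}
Restriction embeds $\widehat H^0(G,L^\times)\{\ell\}$ in $\widehat H^0(G_\ell,L^\times)\simeq\Br(L/L^{G_\ell})$. Apply (P4).
\end{proof}

\begin{theorem}\label{quotient}
Let $\kappa$ be finite or algebraically closed, let $\ell\neq p$ divide $|G|$, and put $n=n(G_\ell)$. Suppose that $\kappa(P)(\mu_\ell)\supset\mu_n$ for all closed points $P\in X$. Then $\Sh(F,T)\{\ell\}$ is a quotient of $\Sh(F,\mu_n)$. It vanishes if $\Sh(F,\mu_\ell)=0$.
\end{theorem}

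\begin{proof}
The hypothesis passes to models dominating $\XX$, and we work on a model as in Proposition \ref{compare}. Each group $\mu_n(\kappa(P))$ has order $1$ or $n$. The same holds for $\mu_n(\kappa(\eta))$. Indeed, if $\kappa$ is finite, then $X_\eta$ has a closed point of degree prime to $\ell$ over its field of constants. An extension of degree prime to $\ell$ of a finite field containing $\mu_\ell$ has no new $\ell$-power roots of unity. By Lemma \ref{graph}, the second assertion follows from the first.

For each closed point $P$, the $\ell$-part of the order of inertia divides $n$. So we have maps $c_P:\mu_n(F_P)\to h(F_P)$ and $c_b:\mu_n(F_b)\to h(F_b)$, attached to $\widehat R_P$ and $O_b$. By Lemma \ref{hensel} they are compatible, and $c_b$ has image $h(F_b)\{\ell\}$.

\emph{Claim. For $z\in\mu_n(F_\eta)$ there is a class in $h(F_\eta)$ which maps to $c_b(z)$ for every branch $b$ on $X_\eta$.}

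If $\kappa$ is algebraically closed, take the class of any $z'\in\mu(K)$ with $z'^{\,|G|/n}=z$. Let $\kappa$ be finite and $z\neq1$. Then $k=\kappa(\eta)$ contains $\mu_n$. Replace $L\otimes F_\eta$ by a field factor $L_\eta$, with group $D$ and inertia group $I$. Let $k'$ be the residue field of $L_\eta^I$, so that $\Gal(k'/k)=D/I$. The tame character embeds $Z=D_\ell\cap I$ equivariantly in $\mu_n\subset k$. So $Z$ is cyclic and central in $D_\ell$. By the definition of $n$,
\[
m=n/|I|\ \in\ \nu(D_\ell/Z)\,\Z_{(\ell)} .
\]
Let $x$ and $x_P$ be given by Proposition \ref{key} for $k'/k$, $m$ and $z$. In an unramified Galois algebra over a complete discretely valued field, the principal units are cohomologically trivial. So $x$ lifts to a unit $\tilde x\in L_\eta^I$ whose norm to $F_\eta$ is exactly $z^m$. For the same reason, for $b=(P,\eta)$ we have
\[
\tilde x/x_P\in I_{D/I}(L_\eta^I\otimes F_b)^\times,
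\]
where $x_P$ is lifted as a root of unity. Now view these elements in $L_\eta$ and $L_\eta\otimes F_b$. The norm of $\tilde x$ becomes $z^n=1$. The residue extension of $L_\eta/L_\eta^I$ is purely inseparable, so the sets $\Phi$ for $L_\eta\otimes F_b$ and for $k'\otimes k_P$ coincide. Thus $e_b=|I|e_P$ and $\theta_b(x_P)=z^{n/e_b}$. So $\tilde x$ maps to $c_b(z)$, which proves the claim.

For $\PP$ large, these finitely many classes come from the groups $h(F_U)$. By (P1), \eqref{coker} and Lemma \ref{graph}, the maps $c_b$ then induce a surjection $\Sh(F,\mu_n)\to\Sh_\PP(F,T)\{\ell\}$. The source is a finite group independent of the model and of $\PP$. By Proposition \ref{compare}, $\Sh(F,T)\{\ell\}$ is therefore finite, and equal to one of the targets.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
The group $\Sh(F,T)$ is killed by $|G|$, so we treat one prime $\ell$ at a time. By Lemma \ref{cyclic} and (A), we may assume that $G_\ell$ is noncyclic and $\ell\neq p$. If $G_\ell$ contains $(\Z/\ell)^2$, use Theorem \ref{quotient}. Otherwise $G_\ell$ is generalized quaternion, and we use Lemma \ref{hensel}(c), \eqref{coker} and Proposition \ref{compare}.
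\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{cyclic} we may fix $\ell$ with $G_\ell$ noncyclic. We have $\mu_m\subset T$. By Proposition \ref{compare}, \eqref{coker} and Lemma \ref{graph}, it suffices to show that $\mu_m(F_b)\to h(F_b)\{\ell\}$ is onto for every branch on every model. Taking norms from $F_b(\mu_\ell)$, we may assume that $\mu_m\subset F_b$.

Let $L_b$ be a field factor of $L\otimes F_b$, with group $D$, and put $d=|D_\ell|$. Then $h(F_b)\{\ell\}$ is the image of $\widehat H^{-1}(D_\ell,L_b^\times)$. We use \cite[Lemma 3.2]{M1}, which concerns a Galois extension of complete discretely valued fields whose degree is prime to the residue characteristic, with the roots of unity of that order in the base field. It says that these roots of unity generate $\widehat H^{-1}$ if the corresponding statement holds for the residue extension. Applying it twice, we see that $\mu_d$ generates $\widehat H^{-1}(D_\ell,L_b^\times)$. Finally, Shapiro's isomorphism sends the class of $z\in\mu_m$ to that of $z^{[G:D]}$, and these elements fill $\mu_d$.
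\end{proof}

\section{Counterexamples}

We now show that (B), (C) and (A) are necessary, in this order. Two lemmas reduce the task to local constructions for a subgroup of $G$.

\begin{lemma}\label{enlarge}
Let $H\subseteq G$, and let $M$ be an $H$-algebra over $F$ which is split over some $F_\eta$. If $\Sh_\PP(F,T_{M/F})\neq0$, there is a field extension $L/F$ with group $G$ and $\Sh(F,T_{L/F})\neq0$.
\end{lemma}

\begin{proof}
Enlarge $\PP$ so that it contains a point $Q\in X_\eta$ which is not a node, and put $b=(Q,\eta)$. By Harbater's theorem, in the form given in \cite{HV}, there is a regular $G$-extension of $K(x)$ in which a rational point splits completely. The field $F_Q$ is Hilbertian by Weissauer's theorem, and its Hilbert sets are dense for any valuation \cite{FJ}. Specialize $x$ to a suitable element of $F_Q$ which is close, in $F_b$, to the split point. This gives a field extension of $F_Q$ with group $G$ which splits over $F_b$. By (P2), patch it with the algebras induced from $M$ on the other patches. The result $L$ is a field. Since $h(F_b)=0$, the cokernel \eqref{coker} is the same for $L$ and $M$.
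\end{proof}

\begin{lemma}\label{realize}
Let $H$ be an $\ell$-group with $\ell\neq p$. Suppose given $H$-algebras over all $F_\eta$, and over $F_P$ for all nodes $P$, which agree over the branches at the nodes. Then they are induced by an $H$-algebra over $F$.
\end{lemma}

\begin{proof}
Descend the algebras over the $F_\eta$ to fields $F_U$, with $U$ containing no node. At the finitely many remaining points which are not nodes, extend them from the branch by Lemma \ref{two}. Then apply (P2).
\end{proof}

We also note how to compute $\epsilon$ on a component. Let $M_\eta/F_\eta$ be a Galois $\ell$-extension with ramification index $e>1$ and residue extension $k'/k$. If $x\in M_\eta$ has norm one, then $N_{k'/k}(\bar x)\in\mu_e(k)$. At any branch $b$ on $X_\eta$ where Lemma \ref{hensel}(d) applies, the definition of $\theta$ gives
\begin{equation}\label{eps}
\epsilon_b(x)=N_{k'/k}(\bar x)^{e/\ell}.
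\end{equation}

\subsection{Missing roots of unity}
We need the following form of the Conway--Parker theorem; see \cite[Appendix]{FV}, and \cite[\S\S11--12]{LWZ} for finite fields. Let $\Pi$ be a finite group such that $H_2(\Pi,\Z)$ is generated by the classes of commuting pairs. Let $q\equiv1\bmod\exp\Pi$, and fix a generator of $\F_q^\times$ to normalize inertia generators. Let $g_1,\dots,g_r\in\Pi$ be nontrivial elements with product $1$, among which every nontrivial conjugacy class occurs sufficiently often. Consider the geometrically connected $\Pi$-covers of $\mathbf P^1$ with a marked unramified point above $\infty$, whose $r$ geometric branch points have inertia generators in the classes of the $g_i$. Then their fine moduli scheme is a geometrically irreducible $\F_q$-variety. By the Lang--Weil estimate, such a cover exists over $\F_{q^d}$ for all large $d$.

\begin{prop}\label{nonnorm}
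Let $S$ be an $\ell$-group containing $(\Z/\ell)^2$. Let $k_0$ be a finite field of characteristic $\ne\ell$ which contains $\mu_\ell$ but not $\mu_{n(S)}$. There exist a finite extension $\F_q/k_0$, a subgroup $H\subseteq S$, a cyclic central subgroup $Z\subset H$ of order $e>1$ dividing $q-1$, and a homomorphism $\varphi:\Gal(k)\to H$, where $k=\F_q(x)$, such that:
\begin{itemize}
\item[(a)] $\varphi$ induces a surjection onto $H/Z$, and no primitive $e$-th root of unity is a norm from the corresponding extension $k'/k$;
\item[(b)] $\varphi$ is split at $\infty$, and unramified at $0$ with Frobenius of order $\ell$ and not in $Z$.
\end{itemize}
\end{prop}

\begin{proof}
If $\mu_{\ell^2}\not\subset k_0$, replace $S$ by $(\Z/\ell)^2$. Put $n=n(S)$. In all cases we can now choose $\F_q$ so that the $\ell$-part of $q-1$ is $n/\ell$. This property and (a) are preserved by constant extensions of degree prime to $\ell$. So it suffices to find $\varphi$ satisfying (a), split at $\infty$, defining a regular extension, and with an element of order $\ell$ outside $Z$ in its image. Indeed, after a large constant extension of degree prime to $\ell$, this element is the Frobenius of a rational point, by Chebotarev's theorem. We move that point to $0$.

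In case (i) of Lemma \ref{dichotomy}, let $H=Z\times\Z/f$, and let $\varphi$ be the Kummer character of $\sqrt[f]{1-1/x}$, with values in the second factor. Since a rational point is totally ramified, a constant which is a norm is an $f$-th power in $\F_q$. As $ef\nmid q-1$, we get (a).

In case (ii), let $\Pi_0\to H/Z$ be given by Lemma \ref{nu}(c), and put $\Pi=H\times_{H/Z}\Pi_0$. This is a central extension of $H/Z$, with kernel $C$ say, and its exponent divides $n/\ell$. The map $H_2(\Pi,\Z)\to H_2(H/Z,\Z)$ is zero. By Ganea's exact sequence
\[
C\otimes\Pi^{\rm ab}\to H_2(\Pi,\Z)\to H_2(H/Z,\Z),
\]
the group $H_2(\Pi,\Z)$ is generated by commuting pairs. (This use of covering groups is as in \cite{FV}.)

Put $m=\nu(H/Z)/\ell$. It is a multiple of $\exp(H/Z)$, so all $m$-th powers in $\Pi$ lie in $C$. Some element of $\Pi_0$ with nontrivial $m$-th power is a product of elements with trivial $m$-th power. Lift these factors to $\Pi$ and append the inverse of their product. Then append every nontrivial element of $\Pi$, repeated a large multiple of $|\Pi|$ times. We obtain a tuple with
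\[
g_1\cdots g_r=1,\qquad g_1^m\cdots g_r^m\neq1 .
\]
After a constant extension of degree prime to $\ell$, there is a regular $\Pi$-extension $k''/k$, split at $\infty$, with these inertia classes. Let $\varphi$ be the induced map to $H$, so that $k'=k''^C$.

Let $a$ generate $\F_q^\times$, and suppose that $a^m=N_{k'/k}(y)$. The decomposition groups in $\Pi$ are abelian, because $\exp\Pi\mid q-1$. So for each place $P$ of $k$ we have
\[
\prod_{w\mid P}\rec_w(y)=\rec_P(a)^m\quad\text{in }C.
\]
By the tame symbol formula, $\rec_P(a)=\tau_P^{\,c\deg P}$. Here $\tau_P$ is the normalized inertia generator, and $c$ is prime to $\ell$ and independent of $P$. Artin reciprocity over $k'$ now gives $(g_1^m\cdots g_r^m)^c=1$, a contradiction. So $a^m$ is not a norm. Its component of order prime to $\ell$ is a norm, and its $\ell$-component has order $n/(\ell m)=e$. This proves (a).
\end{proof}

\begin{theorem}\label{roots}
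In Theorem \ref{main}, condition {\rm (B)} is necessary.
\end{theorem}

\begin{proof}
Suppose that (B) fails for $\ell$ at $P_0$, so that $\kappa$ is finite. Apply Proposition \ref{nonnorm} to $G_\ell$ and $k_0=\kappa(P_0)(\mu_\ell)$. Blow up $P_0$, and then a point of the exceptional curve which has residue field $\F_q$ and is not a node. We obtain a component $X_1\simeq\mathbf P^1_{\F_q}$ which meets the others only at $\infty$. Blow up $0\in X_1$ to get $X_2\simeq\mathbf P^1_{\F_q}$, and choose its coordinate so that $P=X_1\cap X_2$ is again $0$. Let $\eta_1,\eta_2$ be the generic points, and let $\pi\in F$ be a local equation of $X_1\cup X_2$ at $P$. Identify $\mu_e(\F_q)$ with $Z$, and let $\chi$ be the Kummer character of $\sqrt[e]{\pi}$.

Over $F_{\eta_i}$ take the homomorphism $\varphi\chi$, where $\varphi$ is viewed as unramified. Over $F_P$ take $\varphi_0\chi$, where $\varphi_0$ is unramified with the Frobenius of $\varphi$ at $0$. At the node $\infty$ of $X_1$, take the Kummer character of an element which is close to $\pi$ along $X_1$ and close to $1$ along the other branch. At all other nodes and components take the trivial homomorphism. Lemma \ref{realize} gives an $H$-algebra $M$ over $F$.

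At the two branches $b_1,b_2$ at $P$, the Galois group is $Z\times\Z/\ell$ and the inertia group is $Z$. Lemma \ref{hensel}(d) gives a surjection
\[
h(F_{b_1})\times h(F_{b_2})\to\mu_\ell\times\mu_\ell .
\]
It kills the images of $h(F_{\eta_1})$ and $h(F_{\eta_2})$, by \eqref{eps} and Proposition \ref{nonnorm}(a). The group $h(F_P)$ is cyclic, by Lemmas \ref{two} and \ref{hensel}(b). So the cokernel \eqref{coker} is nonzero, and Lemma \ref{enlarge} applies.
\end{proof}

\begin{remark}
The last paragraph applies directly to $\Q_3(x)\big(\sqrt3,\sqrt{-x(x+1)(x+3)}\big)$, on the blow-up of $\mathbf P^1_{\Z_3}$ at $x=3=0$. So this extension of $\Q_3(x)$ violates the principle.
\end{remark}

\subsection{The graph}
When $X$ contains a triangle of components and $\mu_{\ell^2}\subset K$, the next theorem for $G=(\Z/\ell)^2$ is \cite[Theorem 7.9]{M1}, which extends \cite{CPS2}. For components without $\mu_\ell$ we use the device of the Scholz--Reichardt construction.

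\begin{lemma}\label{scholz}
Let $k$ be a global function field of characteristic $\neq\ell$ with $\mu_\ell\not\subset k$, and let $\Sigma$ be a finite set of places. Any homomorphisms $\Gal(k_P)\to(\Z/\ell)^2$, for $P\in\Sigma$, come from a global one whose decomposition groups outside $\Sigma$ are cyclic.
\end{lemma}

\begin{proof}
Let $k_1/k$ be cyclic of degree $1$ or $\ell$, and let $V$ be a finite set of places. An element of $k$ which is an $\ell$-th power at almost all places split in $k_1$ is an $\ell$-th power in $k_1$, by Chebotarev's theorem. It is then one in $k$, since $\mu_\ell(k_1)=1$. Hence the compact group
\[
\prod_{P\in V}k_P^\times/\ell\ \times\prod_{P\notin V\text{ not split in }k_1}O_P^\times/\ell
\]
embeds in the id\`ele class group modulo $\ell$. So there is a character $\Gal(k)\to\Z/\ell$ with any prescribed restrictions at $V$, whose other ramified places split in $k_1$.

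Use this with $k_1=k$ and $V=\Sigma$ to get the first coordinate $\chi_1$. For the second, let $k_1$ be the field of $\chi_1$, add the ramified places of $\chi_1$ to $V$, and prescribe the trivial character on $V\setminus\Sigma$.
\end{proof}

\begin{theorem}\label{loops}
In Theorem \ref{main}, condition {\rm (C)} is necessary.
\end{theorem}

\begin{proof}
Let $H=H_1\times H_2\subseteq G$ with $H_i\simeq\Z/\ell$, and suppose that $\Sh(F,\mu_\ell)\neq0$. By Theorem \ref{roots} we may assume (B). So each $\kappa(P)$ which contains $\mu_\ell$ contains $\mu_{\ell^2}$. Blow up all nodes and one further point. Each node $P$ now joins an \emph{old} component to a \emph{new} one, and the new one has field of constants $\kappa(P)$.

By Lemma \ref{graph} there are homomorphisms $f_b:\mu_\ell(F_b)\to\Q/\Z$, indexed by the branches at the nodes and not all zero, whose sum kills every $\mu_\ell(F_P)$ and $\mu_\ell(F_\eta)$. Let $\Sigma$ be the set of nodes at which one, hence both, of the $f_b$ is nonzero. The component obtained from the further point does not meet $\Sigma$.

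\emph{Construction.} For each $\eta$ with $\mu_\ell\subset\kappa(\eta)$, choose $\pi_\eta\in F$ defining $X_\eta$ at all its nodes. Identify $\mu_\ell(\kappa(\eta))$ with $H_1$ if $\eta$ is old and with $H_2$ if it is new. Let $\chi_\eta$ be the Kummer character of $\sqrt[\ell]{\pi_\eta}$. Let $P\in\Sigma$ join the old component $\eta$ to the new component $\eta'$. Define a surjection $\psi_P:\Gal(F_P)\to H$ by
\[
\psi_P=(\chi_\eta,\chi_{\eta'})\ \text{ if }\mu_\ell\subset\kappa(\eta),\qquad
\psi_P=(\upsilon_P,\chi_{\eta'})\ \text{ otherwise},
\]
where $\upsilon_P$ is an unramified character onto $H_1$, chosen as follows.

In the second case $\kappa$ is finite. Put $k=\kappa(\eta)$. Then $\psi_P$ is unramified along $b=(P,\eta)$, and gives an $H$-extension $k'_P/k_P$ of local fields. Reduction identifies $h(F_b)$ with $\widehat H^{-1}(H,k_P'^\times)$. Fix a generator $\gamma$ of $H^3(H,\Z)=\operatorname{Hom}(\wedge^2H,\Q/\Z)$. By Tate--Nakayama duality, $x\mapsto\inv_P(x\cup\gamma)$ is an isomorphism $h(F_b)\simeq\frac1\ell\Z/\Z$. Hence $f_b\circ\epsilon_b$ is one too. Replacing $\upsilon_P$ by its nontrivial powers multiplies the first isomorphism by all elements of $\F_\ell^\times$, and does not change the second. We choose $\upsilon_P$ so that
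\begin{equation}\label{normalize}
\inv_P(x\cup\gamma)=f_b(\epsilon_b(x)).
\end{equation}

Now define $\psi_\eta$. If $X_\eta$ does not meet $\Sigma$, let it be trivial. If $X_\eta$ meets $\Sigma$ and $\mu_\ell\subset\kappa(\eta)$, let one coordinate of $\psi_\eta$ be $\chi_\eta$. For the other, choose an unramified character which agrees with the $\psi_P$ for $P\in\Sigma\cap X_\eta$, by Kummer theory and weak approximation in $\kappa(\eta)$. In the remaining case, let $\psi_\eta$ be unramified and given by Lemma \ref{scholz}.

At a node $P\notin\Sigma$, take any $\psi_P$ with the required restrictions to the two branches. It exists by Kummer theory and weak approximation over $F_P(\mu_\ell)$, followed by corestriction. Lemma \ref{realize} gives an $H$-algebra $M$ over $F$.

\emph{The obstruction.} By Lemma \ref{hensel}(d), the sum $\sum f_b\circ\epsilon_b$ over the branches at $\Sigma$ is a nonzero homomorphism on $\prod_bh(F_b)$. We check that it kills the images of the groups $h(F_\xi)$.

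For $P\in\Sigma$, the group $h(F_P)$ consists of the classes $c_P(z)$ with $z\in\mu_{\ell^2}$, by Lemmas \ref{two} and \ref{hensel}. On both branches $\epsilon_b(c_P(z))=z^\ell$, so the sum vanishes.

If $X_\eta$ meets $\Sigma$ and $\mu_\ell\subset\kappa(\eta)$, then by \eqref{eps} a class in $h(F_\eta)$ gives the same element of $\mu_\ell(F_\eta)$ at all its branches at $\Sigma$. Again the sum vanishes.

If $X_\eta$ meets $\Sigma$ and $\mu_\ell\not\subset k=\kappa(\eta)$, a class in $h(F_\eta)$ reduces to some $\bar x\in\widehat H^{-1}(H,k'^\times)$, where $k'/k$ is the residue extension. The local invariants of $\bar x\cup\gamma\in\Br k$ have sum zero. They vanish outside $\Sigma$, because $\gamma$ restricts to zero on cyclic subgroups. We conclude by \eqref{normalize}.

So the cokernel \eqref{coker} is nonzero, and Lemma \ref{enlarge} applies.
\end{proof}

\subsection{Wild ramification}
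In this subsection $\kappa$ is any perfect field of characteristic $p>0$.

\begin{lemma}\label{disc}
There is a finite separable extension $K_0/K$ with the following property. For every finite separable $K_1/K_0$, with valuation ring $R_1$, some model has a closed point $Q$, not a node, with $\widehat R_Q\simeq R_1[[x]]$ as $R$-algebras.
\end{lemma}

\begin{proof}
Take a closed point of the generic fibre whose residue field $K_0$ is separable over $K$. Write its valuation ring as $R_0=R[\alpha]$, and let $g$ be the minimal polynomial of $\alpha$. After blowing up, the closure of the point is regular and meets $X$ transversally at a point $Q$ which is not a node. There are then parameters $s,x$ at $Q$ with $\widehat R_Q/(x)=R_0$. Lift $\alpha$ to $\tilde\alpha\in\widehat R_Q$. Modulo $x$, we have $g(\tilde\alpha)\equiv0$, and $g'(\tilde\alpha)$ is a unit times some power $s^j$. Blowing up $2j+1$ more times along the closure replaces $x$ by $x'=x/s^{2j+1}$. Now $g(\tilde\alpha)\in g'(\tilde\alpha)^2x'\widehat R_Q$. Newton's method gives a root of $g$ congruent to $\tilde\alpha$ modulo $x'$, so $\widehat R_Q=R_0[[x']]$.

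Send $x'$ to a primitive element of $K_1/K_0$ in the maximal ideal of $R_1$. The image of $\mathcal O_{\XX,Q}$ in $R_1$ is a finite $R$-module, so it equals the image of $\widehat R_Q$. Hence the generic fibre has a closed point with residue field $K_1$, and we repeat the argument.
\end{proof}

\begin{theorem}\label{wild}
If $G_p$ is not cyclic, there is a Galois extension $L/F$ with group $G$ and $\Sh(F,T_{L/F})\neq0$.
\end{theorem}

\begin{proof}
Choose $H\subseteq G$ isomorphic to $(\Z/p)^2$ or, for $p=2$, to the quaternion group of order $8$. Put $d=|H|$. Let $\sigma\in H$ be central of order $p$, and let $\s$ be as in Lemma \ref{transfer}.

\emph{Step 1: the constants.} We choose $K_1$ as in Lemma \ref{disc}, with uniformizer $\varpi$ and normalized valuation $v$. In characteristic $p$ put $\zeta=1$. In characteristic $0$ we require $\mu_{p^2}\subset K_1$, and let $\zeta$ have order $p$. Put $\delta=\zeta-1$. We claim that $K_1$ can be chosen with a field extension $\widetilde K/K_1$ with group $H$, an element $\vartheta\in\widetilde K$ of trace $1$, and integers $c\geq0$ and $m$, such that
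\begin{equation}\label{bounds}
v(\vartheta)\geq-c,\qquad 2c<m<v(\delta).
\end{equation}
In characteristic $p$ this is clear, since every finite $p$-group is a Galois group over $K_0$ by Witt's theorem.

In characteristic $0$, enlarge $K_0$ to contain $\mu_{p^2}$, and let $\kappa_0$ be its residue field. Take an $H$-extension of $\kappa_0((t))$, and an integer $j$ for which its $j$-th upper ramification group is trivial. Let $K_1/K_0$ be totally ramified of large degree, so that $R_1/\varpi^j\simeq\kappa_0[t]/t^j$. By Deligne's theorem \cite{De}, the absolute Galois groups of $K_1$ and $\kappa_0((t))$ are isomorphic modulo their $j$-th ramification groups. We get an extension $\widetilde K/K_1$ whose different has valuation at most $c=j+1$. The inverse different contains an element of trace $1$, and $v(\delta)$ is as large as we wish. This proves the claim.

\emph{Step 2: two covers of the line.} Put $\wp(W)=((1+\delta W)^p-1)/\delta^p$ in characteristic $0$, and $\wp(W)=W^p-W$ in characteristic $p$. This is a monic polynomial over $R_1$ with reduction $W^p-W$. The equation
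\[
\wp(w)=f,\qquad f=\frac{\varpi^{-pm}\,y}{1-\varpi y^d},
\]
defines a cyclic extension of $K_1(y)$ of degree $p$, with generator $\tau:w\mapsto\zeta w+1$. Let $\psi$ be its character, with values in $\langle\sigma\rangle$ by $\tau\mapsto\sigma$. It is split at $\infty$. It can ramify only at the zeros of $1-\varpi y^d$ and of $1+\delta^p\varpi^{-pm}y-\varpi y^d$. These polynomials are irreducible by Eisenstein's criterion, so all branch points of $\psi$ have degree $d$.

There is also a homomorphism $\varphi:\Gal(K_1(y))\to H$ which is unramified at $0$ with fibre $\widetilde K$, and split at $\infty$. Indeed, $H$ has a faithful representation $V$ over $K_1$ with $V/H$ rational. In characteristic $0$ take $\dim V=2$, and in characteristic $p$ use \cite{Ga}. Each $H$-algebra over $K_1$ is the fibre of $V\to V/H$ over a Zariski dense set of rational points. Join two such points by a line.

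\emph{Step 3: the algebra over $F$.} Let $Q$ be as in Lemma \ref{disc}. Blow up $r$ times the point where $x=0$ meets the special fibre, and put $y=x/\varpi^r$. Choose $\PP$ so that its points above $Q$ are the $r$ nodes. The patches above $Q$ form a chain $\xi_0,\xi_1,\dots,\xi_{2r-1}$. The rings $A_j=\widehat R_{\xi_j}[1/\varpi]$ are the rings of bounded analytic functions over $K_1$ on the regions
\[
|y|\leq1,\qquad 1<|y|<|\varpi|^{-1},\qquad|y|=|\varpi|^{-1},\qquad|\varpi|^{-1}<|y|<|\varpi|^{-2},\qquad\dots
\]
Let $b_j$ be the branch joining $\xi_j$ to $\xi_{j+1}$.

Choose $J\geq1$ so that $\psi$ splits over $F_{b_J}$. Rescale the variable of $\varphi$ so that $\varphi$ is the constant extension $\widetilde K$ on a disc containing the regions $\xi_0,\dots,\xi_{J+1}$. Then take $r>J+1$ so large that $\varphi$ and $\psi$ split on $|y|\geq|\varpi|^{-r}$. The homomorphism $\varphi\psi$ defines an $H$-algebra over $F_Q$ which is split over the branch at $Q$. On the model before these $r$ blow-ups, patch it with split algebras elsewhere. We get an $H$-algebra $M$ over $F$; put $T=T_{M/F}$. By Lemma \ref{enlarge}, it suffices to prove that $\Sh_\PP(F,T)\neq0$.

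\emph{Step 4: winding numbers.} An element of $F_{b_j}^\times$ is uniquely of the form $\varpi^ay^{i}u$ with $u\in O_{b_j}^\times$. Let $\omega_j$ send it to $i$, and put $\omega_{-1}=0$. By the theory of Newton polygons,
\begin{equation}\label{newton}
\omega_j(a)-\omega_{j-1}(a)=\deg\dv(a)\qquad(a\in F_{\xi_j}^\times),
\end{equation}
where the divisor is taken on $\operatorname{Spec}A_j$ and degrees are over $K_1$. Extend $\omega_j$ to each finite \'etale $F_{b_j}$-algebra by taking $\omega_j$ of the norm and dividing by the rank. This is compatible with automorphisms, and with inclusions of constant relative rank. It takes integer values on $\widetilde K\otimes_{K_1}F_{b_j}$, which is the analogous branch field over $\widetilde K$.

Let $0\leq j\leq J$ and $u\in T(F_{b_j})$. By Hilbert 90, we have $\s u=\sigma W/W$ for some $W\in(M\otimes F_{b_j})^\times$. The element $W$ is unique up to the $\sigma$-invariants, which lie in $\widetilde K^\sigma\otimes F_{b_j}$. So we obtain a homomorphism
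\[
\iota_j:T(F_{b_j})\to\Q/\Z,\qquad u\mapsto\omega_j(W).
\]
Put $\iota_{-1}=0$. Since $\psi$ splits at $b_J$, we also have $\iota_J=0$.

We claim that $\iota_j(u)=\iota_{j-1}(u)$ for $u\in T(F_{\xi_j})$ and $0\leq j\leq J$. In this case we can choose $W\in M\otimes F_{\xi_j}$. By \eqref{newton} applied to its norm, we must show that $d$ divides $\deg\dv(W)$. Here the divisor is taken on the integral closure $B$ of $A_j$ in $M\otimes F_{\xi_j}$. The divisors of $B$ form a permutation module, and $\dv(u)$ has norm zero. Hence $\dv(u)=\sum_g(g-1)D_g$ for some divisors $D_g$. By Lemma \ref{transfer},
\[
\dv(W)=\sum_g\beta_gD_g+D',\qquad\sigma D'=D'.
\]
Since $B$ contains $\widetilde K^\sigma$, all degrees are divisible by $d/p$. So $d$ divides $\deg\beta_gD_g$. The divisor $D'$ is a combination of pull-backs of primes of $B^\sigma$ and of primes above branch points of $\psi$. Both kinds have degree divisible by $d$. This proves the claim.

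Therefore $\sum_{j=0}^{J-1}(-1)^j\iota_j$ is defined on the cokernel in (P1). It remains to show that $\iota_0\neq0$.

\emph{Step 5: a nonzero value.} Put $E=F_{b_0}$. Here $v(f)=-pm$, so $v(w)=-m$. The norm of $w$ is $\pm f$, so $\omega_0(w)=1/p$. We have $\tau w/w=1+\delta+1/w$, and $v(\delta+1/w)=m$. For $a\in E(w)$, the norm of $1+\vartheta a$ from $\widetilde M=\widetilde K\otimes_{K_1}E(w)$ to $E(w)$ has the form
\[
1+a+\sum_{i\geq2}s_ia^i,\qquad v(s_i)\geq-ic .
\]
By \eqref{bounds} and the contraction principle, $\tau w/w$ is therefore the norm of some $u_0\in\widetilde M^\times$. The norm of $u_0$ to $E$ is $1$, so $\omega_0(u_0)=0$.

The algebra $\widetilde M$ has group $H\times\langle\tau\rangle$ over $E$, and $M\otimes E$ is the subalgebra fixed by $\sigma^{-1}\tau$. Let $u$ be the norm of $u_0$ to $M\otimes E$. Then $u\in T(E)$. Reducing modulo $\tau-1$ in the group ring shows that
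\[
\s\sum_{i=0}^{p-1}(\sigma^{-1}\tau)^i=\sum_{g\in H}g+(\tau-1)\beta
\]
for some $\beta$. Applying this to $u_0$ gives $\s u=\tau W_0/W_0$ with $W_0=w\cdot\beta(u_0)$. On the other hand $\s u=\sigma W/W=\tau W/W$ with $W\in M\otimes E$. So $W/W_0$ lies in $\widetilde M^\tau=\widetilde K\otimes E$, where $\omega_0$ is integral. Hence $\iota_0(u)=\omega_0(W_0)=1/p$ in $\Q/\Z$.
\end{proof}

Theorems \ref{roots}, \ref{loops} and \ref{wild} complete the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{rational}]
Take $\XX=\mathbf P^1_R$. It has no nodes, so (C) holds, and $X$ has a point with residue field $\F_q$. For $\ell\neq p$, the number of $\ell$-power roots of unity in $\F_q(\mu_\ell)$ is the $\ell$-part of $q^{\ell-1}-1$. This gives (a). For (b), note that the congruence never holds for $\ell=p$, that $n(G_\ell)$ divides $|G_\ell|$, and that $n(\Z/\ell\times\Z/\ell^{a-1})=\ell^a$.
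\end{proof}

\end{document}
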